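\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[The Characteristic Polynomial with Random Phases]{The Characteristic Polynomial of an Arbitrary Matrix with Random Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
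\maketitle

\begin{abstract}
Let $S$ be any $n\times n$ unitary matrix or contraction, and let $D$ be diagonal with independent uniform phases. We prove that the logarithm of the characteristic polynomial of $DS$ is asymptotically complex normal as soon as its variance is large compared with $(\log\log n)^4$. Nothing else is assumed about $S$. Under the same condition, the values at most tuples of points are jointly normal, and in the unitary case so is the number of eigenvalues in most arcs. The results extend to products of deterministic contractions and block diagonal Haar matrices. The main tool is a dimension-free Poincar\'e inequality for the scattering matrix of an arbitrary network with random phases.
\end{abstract}

\tableofcontents

\section{Introduction}

Keating and Snaith \cite{KS} proved that the logarithm of the characteristic polynomial of an $n\times n$ Haar unitary (CUE) matrix is asymptotically complex normal, with variance of order $\log n$. Hughes, Keating and O'Connell \cite{HKO} showed that the values at distinct points of the unit circle $\T$ become independent. The imaginary part governs the number of eigenvalues in an arc, so these results are close relatives of the theorem of Costin and Lebowitz \cite{CL}.

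Permutation matrices behave in the same way, although their local eigenvalue statistics are completely different. This was found by Wieand \cite{W} and by Hambly, Keevash, O'Connell and Stark \cite{HKOS}. Dang and Zeindler \cite{DZ} treated several points, the Ewens measure, and permutation matrices whose non-zero entries are random phases. Later work, such as \cite{CZ}, has described finer features of this model.

In both settings the limit theorem rests on an exact solution. The determinant factors over the cycles of a permutation, and for the CUE it has the law of a product of independent variables \cite{BHNY}. It is natural to ask whether the Gaussian law has a cause that does not depend on such formulas. Both ensembles are invariant under multiplication by a diagonal matrix of phases. In this paper we show that randomness of this kind is enough.

Our basic model is $M=DS$, where $S$ is deterministic and $D=\diag(z_1,\dots,z_n)$ has independent entries, uniform on $\T$. When $S$ is a permutation matrix, this is the model of \cite{DZ} with uniform phases. General $S$ arise in quantum graphs \cite{KoS,Ta} and in network models of localization \cite{CC}. Mesoscopic linear statistics for two random ensembles of quantum graphs have been studied in \cite{MO}, but we know of no published central limit theorem for the determinant with general $S$. We can allow more randomness at no cost.

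\begin{definition}\label{def:adm}
A \emph{block group} is a subgroup $U(n_1)\times\dots\times U(n_k)$ of $U(n)$ given by a partition of the coordinates. A random $n\times n$ matrix is \emph{admissible} if it has the form
\[
M=G_1S_1G_2S_2\cdots G_LS_L ,
\]
where the $S_i$ are deterministic matrices of norm at most $1$, and the $G_i$ are independent and Haar distributed on block groups. For $x\in\T$ we set $Z_M(x):=\det(I-x^{-1}M)$ and
\[
\log Z_M(x):=\sum_{j=1}^n\log(1-x^{-1}\lambda_j),
\]
where the $\lambda_j$ are the eigenvalues of $M$ and $\log$ is the principal branch.
\end{definition}

The number $L$ is arbitrary, and the block groups may differ from one another. Blocks of size one give diagonal matrices of phases, and a single block gives the CUE.

The law of $M$ is invariant under multiplication by a scalar in $\T$. Hence $\log Z_M(x)$ is almost surely finite and centered, and its law does not depend on $x$. Its variance is
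\begin{equation}\label{eq:V}
V:=\E|\log Z_M(x)|^2=\sum_{m\ge1}\frac{\E|\tr M^m|^2}{m^2}.
\end{equation}

\begin{theorem}\label{thm:one}
Let $M=M_n$ be admissible $n\times n$ matrices whose variances satisfy
\begin{equation}\label{eq:hyp}
\frac{V}{(\log\log n)^4}\longrightarrow\infty .
\end{equation}
Then for every $x\in\T$,
\[
\frac{\log Z_M(x)}{\sqrt{V/2}}\stackrel{d}{\longrightarrow}N_R+iN_I ,
\]
where $N_R$ and $N_I$ are independent standard normal random variables.
\end{theorem}

The condition leaves ample room for the logarithmic regime $V\asymp\log n$, in which all the classical examples lie. It involves no information on the eigenvectors or on the local statistics. In particular, one does not have to know whether the model is localized. Our second result concerns different points.

\begin{theorem}\label{thm:many}
Assume \eqref{eq:hyp} and fix $d$. There are sets $\Omega_n\subset\T^d$ with Haar measure tending to $1$ such that the following holds uniformly for $(x_1,\dots,x_d)\in\Omega_n$. The L\'evy--Prokhorov distance between the law of
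\[
\frac1{\sqrt{V/2}}\bigl(\log Z_M(x_1),\dots,\log Z_M(x_d)\bigr)
\]
and the centered Gaussian law with the same covariance tends to $0$. If the largest term of the series \eqref{eq:V} is $o(V)$, the sets can be chosen so that the $2d$ real and imaginary parts converge to independent standard normal variables.
\end{theorem}

\begin{corollary}\label{cor:count}
Assume \eqref{eq:hyp} and let $M$ be unitary. Let $N(x,y)$ be the number of eigenvalues in the counterclockwise arc from $x$ to $y$. Then $(N-\E N)/\sqrt{\Var N}$ is asymptotically standard normal, uniformly for $(x,y)$ in a subset of $\T^2$ with measure tending to $1$.
\end{corollary}

For a large class of models the hypothesis holds automatically.

\begin{corollary}\label{cor:block}
Let the $S_i$ be arbitrary unitary matrices. Suppose that one of the block groups has a block of size $w$, where $\log w/(\log\log n)^4\to\infty$. Then \eqref{eq:hyp} holds, and so do all the conclusions above.
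\end{corollary}

This covers unitary band matrices and brickwork circuits built from Haar blocks of size $n^\varepsilon$, in any geometry and of any depth. The case $w=n$ is the theorem of Keating and Snaith. At the other extreme, condition on a permutation with the Ewens distribution of parameter $\theta$. Then $V$ is $\pi^2/6$ times the number of cycles, which is asymptotic to $\theta\log n$, and Theorem~\ref{thm:one} gives \cite[Proposition~1.1]{DZ}.

Quantitative statements are given in Section~\ref{sec:results}. Two questions remain open. For unitary $M$ the condition $V\to\infty$ is necessary in Theorem~\ref{thm:one} (see the end of Section~\ref{sec:onepoint}), but we do not know whether it is sufficient. We also do not know whether joint normality holds at all tuples of points.

For the proofs we expand the determinant by successive Schur complements, as is done for the CUE in \cite{BHNY,BNR}. For general $S$ the factors are dependent. Their logarithms form a martingale, and the difficulty is to show that its quadratic variation is concentrated. We do this with two inequalities for the Schur complements: a gradient contraction (Lemma~\ref{lem:contract}) and a Poincar\'e inequality (Theorem~\ref{thm:poincare}).

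The Poincar\'e inequality exploits the holomorphic dependence on the phases. The idea that holomorphy limits the sensitivity to a collective bias of the phases comes from the work of Tang and Wright \cite{TW} on quantum algorithms. We also borrow the lexicographic splitting of Fourier series from Helson and Lowdenslager \cite{HL}, and a dyadic argument of Rademacher--Menshov type.

The paper is organized as follows. Section~\ref{sec:prelim} introduces the Schur complements and proves the two inequalities. Section~\ref{sec:clt} contains auxiliary central limit theorems for networks. In Section~\ref{sec:results} we apply them to the characteristic polynomial, first at one point and then at different points.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the operator norm, $\hs{\cdot}$ for the Hilbert--Schmidt norm, and $\|\cdot\|_2$ for the $L^2$ norm of a random variable. The letter $C$ denotes absolute constants, and subscripts indicate dependence on parameters. Integrals over $\T^d$ are taken with respect to Haar probability measure.

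\subsection{Closing channels}

Let $U$ be a unitary matrix indexed by a finite set, whose elements we call \emph{channels}. A set $K$ of channels is \emph{closable} if $\|U_{KK}\|<1$. Let $O$ be its complement, and let $D=\diag(z_j)_{j\in K}$ with $|z_j|\le1$. The \emph{scattering matrix} obtained by closing $K$ is
\[
R_KU:=U_{OO}+U_{OK}D(I-U_{KK}D)^{-1}U_{KO}.
\]
It is holomorphic in $z$ on a neighborhood of the closed polydisc. The matrix $T=R_KU$ is characterized by the fact that for each $f\in\C^O$ there is a unique $u\in\C^K$ with
\begin{equation}\label{eq:char}
U(Du\oplus f)=u\oplus Tf .
\end{equation}
So $T$ is unitary when $z\in\T^K$. Unless stated otherwise, the $z_j=e^{i\theta_j}$ are independent and uniform on $\T$.

Suppose that $K=K_1\sqcup K_2$. By \eqref{eq:char}, the $K_2$-block of $R_{K_1}U$ has norm at most $\|U_{KK}\|$, and $R_KU=R_{K_2}R_{K_1}U$. Channels can therefore be closed one at a time, in any order. The Schur complement formula gives
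\begin{equation}\label{eq:schur}
\det(I-DU_{KK})=\det(I-D_1U_{K_1K_1})\,\det\bigl(I-D_2(R_{K_1}U)_{K_2K_2}\bigr).
\end{equation}

\begin{lemma}\label{lem:onechannel}
Let $U=\begin{pmatrix}a&r\\c&U_0\end{pmatrix}$ with a scalar $|a|<1$. Close the first channel with the phase $z=e^{i\theta}$. Then $T=U_0+cg$, where $g:=zr/(1-az)$ is a row vector, and
\begin{equation}\label{eq:dtheta}
I-T^*U_0=(1-az)g^*g,\qquad T^*\partial_\theta T=ig^*g .
\end{equation}
Let $H=\begin{pmatrix}h&w^*\\w&H_0\end{pmatrix}$ be Hermitian. If $U$ is varied by $\delta U=iUH$, then
\begin{equation}\label{eq:dH}
T^*\delta T=i\bigl(H_0+wg+g^*w^*+hg^*g\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:UJ}
U\begin{pmatrix}g\\I\end{pmatrix}=\begin{pmatrix}\bar zg\\T\end{pmatrix}.
\end{equation}
Multiplying by $U^*$ and reading off the first row gives $T^*c=(1-az)g^*$. This implies \eqref{eq:dtheta}, because $\partial_\theta g=ig/(1-az)$. Now differentiate \eqref{eq:UJ} in the direction $\delta U$, and multiply on the left by the adjoint of \eqref{eq:UJ}. The term $g^*\delta g$ appears on both sides, and what remains is \eqref{eq:dH}.
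\end{proof}

Let $\Phi$ be a smooth real function on an open subset of a unitary group. Its gradient $\nabla\Phi(T)$ is the Hermitian matrix such that
\[
\frac{d}{ds}\Phi(Te^{isH})\Big|_{s=0}=\tr\bigl(\nabla\Phi(T)H\bigr)
\]
for all Hermitian $H$. We write $P_K\Phi(U):=\E\,\Phi(R_KU)$.

\begin{lemma}\label{lem:contract}
If $K$ is closable, then
\begin{equation}\label{eq:contract}
\hs{\nabla P_K\Phi(U)}^2\le\E\hs{\nabla\Phi(R_KU)}^2 .
\end{equation}
Moreover, for every $l\in K$,
\begin{equation}\label{eq:cross}
\tr\bigl(\nabla|U_{ll}|^2\;\nabla P_K\Phi(U)\bigr)=-2\,\E\bigl[\Re(z_lU_{ll})\,\Phi(R_KU)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
It is enough to treat a single channel. Indeed, \eqref{eq:contract} can be iterated, and for \eqref{eq:cross} we close $l$ first and replace $\Phi$ by $P_{K\setminus\{l\}}\Phi$.

By \eqref{eq:dtheta}, $\tr(\nabla\Phi(T)g^*g)=\partial_\theta\Phi(T)$, and this has mean zero. So by \eqref{eq:dH}, the derivative of $P_K\Phi$ in the direction $H$ is
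\[
\E\tr\bigl(\nabla\Phi(T)H'\bigr),\qquad H':=H_0+wg+g^*w^* .
\]
The vector $g$ is holomorphic in $z$ and vanishes at $0$. Also $\E\,gg^*=1$, since $gg^*=(1-|a|^2)/|1-az|^2$. Hence
\[
\E\hs{H'}^2=\hs{H_0}^2+2|w|^2\le\hs H^2 ,
\]
and \eqref{eq:contract} follows from the Cauchy--Schwarz inequality.

Next, $\delta|a|^2=2\Re(i\bar a\,rw)$. So $\nabla|a|^2$ is the matrix $H$ with $h=0$, $H_0=0$ and $w=-iar^*$. Since $r^*=(z-\bar a)g^*$, this choice gives $H'=2\Im(az)g^*g$. The left side of \eqref{eq:cross} is therefore $\E[2\Im(az)\,\partial_\theta\Phi(T)]$, and we integrate by parts.
\end{proof}

\subsection{A Poincar\'e inequality}

In this subsection $K=\{1,\dots,k\}$ is closable and $T=R_KU$ has size $N$. For $j\in K$ put
\[
T_j:=T|_{z_j=0},\qquad B_j:=I-T^*T_j,\qquad t_j:=\tr B_j,\qquad b_j:=(R_{K\setminus\{j\}}U)_{jj}.
\]
Both $T_j$ and $b_j$ are holomorphic and do not depend on $z_j$. We apply Lemma~\ref{lem:onechannel} with $j$ closed last. It shows that $B_j$ has rank one and that
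\begin{equation}\label{eq:Bj}
T^*\partial_{\theta_j}T=\frac{iB_j}{1-b_jz_j},\qquad
1-t_j=\frac{\det T_j}{\det T},\qquad
\hs{T_j}^2=N-1+|b_j|^2 .
\end{equation}

Let $\HH_j\subset L^2(\T^k)$ be the closed span of the monomials $z^\nu$ with $\nu_j<0$ and $\nu_l\ge0$ for all $l>j$. There is no condition on $\nu_l$ for $l<j$. The spaces $\HH_j$ are mutually orthogonal. Each $\HH_j$ is stable under multiplication by bounded holomorphic functions that do not depend on $z_j$.

\begin{lemma}\label{lem:bessel}
There are constants $c_m$, $m\ge0$, with $c_1=2$, such that for all $h_j\in\HH_j$,
\[
\E\Bigl\|\sum_jh_jB_j^{\otimes m}\Bigr\|_{\mathrm{HS}}^2\le c_m^2\sum_j\|h_j\|_2^2 .
\]
\end{lemma}

\begin{proof}
Normalize so that $\sum_j\|h_j\|_2^2=1$. We use induction on $m$. For $m=0$ the claim holds with $c_0=1$, by orthogonality. Put
\[
\Gamma_{jl}:=\tr(B_l^*B_j),\qquad\tau_{jl}:=\tr(T_l^*T_j)-N .
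\]
We have to bound $\sum_{j,l}\E[h_j\bar h_l\Gamma_{jl}^m]$. Since $T$ is unitary,
\begin{equation}\label{eq:tau}
\tau_{jl}=\Gamma_{jl}-t_j-\bar t_l .
\end{equation}
For $j<l$, the functions $h_j$ and $\tau_{jl}$ have only non-negative frequencies in $z_l$, while $\bar h_l$ has only positive ones. So $\E[h_j\bar h_l\tau_{jl}^m]=0$, and by conjugation the same holds for $j>l$. Also $-1\le\tau_{jj}\le0$ by \eqref{eq:Bj}. Therefore
\begin{equation}\label{eq:taudiag}
\sum_{j,l}\E[h_j\bar h_l\tau_{jl}^m]=\sum_j\E[|h_j|^2\tau_{jj}^m]\in[-1,1].
\end{equation}

Expand $\tau_{jl}^m$ by means of \eqref{eq:tau}. Apart from $\Gamma_{jl}^m$, every term has the form $\Gamma_{jl}^pt_j^s\bar t_l^{\,s'}$ with $p<m$. Its contribution to the left side of \eqref{eq:taudiag} is the inner product of $\sum_jh_jt_j^sB_j^{\otimes p}$ and $\sum_lh_lt_l^{s'}B_l^{\otimes p}$. By \eqref{eq:Bj},
\[
h_jt_j^s=\sum_{e=0}^s\binom se(-\det T)^{-e}\,h_j(\det T_j)^e .
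\]
Here $\det T$ is unimodular and does not depend on the index $j$. Moreover $h_j(\det T_j)^e\in\HH_j$ and $|\det T_j|\le1$. By the induction hypothesis, the inner product is at most $2^{s+s'}c_p^2$ in absolute value. This gives a finite constant $c_m$. For $m=1$ the sum \eqref{eq:taudiag} is non-positive, and the two remaining terms are at most $2$ each. So we can take $c_1=2$.
\end{proof}

The constant in the next inequality depends neither on the network nor on the number of phases.

\begin{theorem}\label{thm:poincare}
For every smooth real function $\Phi$ defined near the range of $T$,
\[
\Var\Phi(T)\le32\,\E\hs{\nabla\Phi(T)}^2 .
\]
\end{theorem}

\begin{proof}
Let $F=\Phi(T)$. Let $f_j$ be the part of the Fourier series of $F$ made up of the monomials with $\nu_j<0$ and $\nu_l=0$ for all $l>j$. Then $F-\E F=\sum_j(f_j+\bar f_j)$, and so
\[
\tfrac12\Var F=\sum_j\|f_j\|_2^2=\sum_j\E[f_jF].
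\]
Write $f_j=\sum_{m\ge1}\beta_m\bar z_j^m$, where the $\beta_m$ are functions of $z_1,\dots,z_{j-1}$. Define
\[
u_j:=\sum_{m\ge1}\frac{\beta_m}m\bigl(\bar z_j^m-b_j^m\bigr),\qquad
h_j:=\frac{u_j}{1-b_jz_j}=\sum_{p\ge1}\bar z_j^p\sum_{m\ge p}\frac{\beta_m}mb_j^{m-p}.
\]
Then $h_j\in\HH_j$. The dual Hardy inequality $\sum_p(\sum_{m\ge p}|\beta_m|/m)^2\le4\sum_m|\beta_m|^2$ gives $\|h_j\|_2\le2\|f_j\|_2$.

Since $b_j$ does not depend on $z_j$, we have $i\partial_{\theta_j}u_j=f_j$. Integration by parts and \eqref{eq:Bj} give
\[
\E[f_jF]=-i\,\E[u_j\,\partial_{\theta_j}F]=-i\,\E\tr\bigl(\nabla\Phi(T)\,h_jB_j\bigr).
\]
We sum over $j$ and apply Lemma~\ref{lem:bessel} with $m=1$. This yields
\[
\tfrac12\Var F\le\bigl(\E\hs{\nabla\Phi(T)}^2\bigr)^{1/2}\cdot4\bigl(\tfrac12\Var F\bigr)^{1/2},
\]
which is the claim.
\end{proof}

For the behavior at different points we also need a bound for two networks that share their phases.

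\begin{lemma}\label{lem:two}
Let $U$ and $U'$ have the same channels, and let $K$ be closable for both. Form $T=R_KU$ and $T'=R_KU'$ with the same phases. For $E\subset O$ and $m\ge1$,
\[
\Var\Bigl(\sum_{l\in E}T_{ll}^m\,\overline{T'_{ll}}^{\,m}\Bigr)\le C_m\sum_{l\in E}\E\bigl(|T_{ll}|^2+|T'_{ll}|^2\bigr).
\]
\end{lemma}

\begin{proof}
Call the sum $F$. Let $f_j$ and $f_j'$ be the parts of the Fourier series of $\bar F$ and of $F$ with $\nu_j<0$ and $\nu_l=0$ for all $l>j$. Then $\Var F=\sum_j\|f_j\|_2^2+\sum_j\|f'_j\|_2^2$. By symmetry it suffices to bound the first sum.

The function $f_j(T_j)_{ll}^m\overline{T'_{ll}}^{\,m}$ has only negative frequencies in $z_j$, so it has mean zero. Using $T_j=T-TB_j$, we get
\begin{align*}
\sum_j\|f_j\|_2^2=\sum_j\E[f_jF]
&=\sum_{l\in E}\E\Bigl[\overline{T'_{ll}}^{\,m}\sum_jf_j\bigl(T_{ll}^m-(T_j)_{ll}^m\bigr)\Bigr]\\
&\le\sum_{s=1}^m\binom ms\E\sum_{l\in E}|T'_{ll}|\,\Bigl|\sum_jf_j\,(TB_j)_{ll}^s\Bigr| .
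\end{align*}
As $l$ varies, the innermost sums are distinct entries of the matrix $T^{\otimes s}\sum_jf_jB_j^{\otimes s}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:bessel}, the right side is at most
\[
C_m\Bigl(\sum_{l\in E}\E|T'_{ll}|^2\Bigr)^{1/2}\Bigl(\sum_j\|f_j\|_2^2\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Martingales}

We use the following form of the Lindeberg argument.

\begin{lemma}\label{lem:mart}
Let $\delta_1,\dots,\delta_N$ be real martingale differences with conditional variances $\sigma_k^2$, and let $s\ge0$. Then
\[
\Bigl|\E e^{i\sum_k\delta_k}-e^{-s/2}\Bigr|\le\frac12\E\Bigl|\sum_k\sigma_k^2-s\Bigr|+\sum_k\E|\delta_k|^3 .
\]
\end{lemma}

\begin{proof}
Put $\Sigma_k=\sum_{j\le k}\sigma_j^2$ and $G(t)=\exp(-(s-t)_+/2)$. By Taylor's formula, the conditional mean of $e^{i\delta_k}$ differs from $e^{-\sigma_k^2/2}$ by at most the conditional mean of $|\delta_k|^3$. Moreover,
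\[
G(\Sigma_k)e^{-\sigma_k^2/2}=G(\Sigma_{k-1})\exp\Bigl(-\tfrac12\bigl[(\Sigma_k-s)_+-(\Sigma_{k-1}-s)_+\bigr]\Bigr).
\]
A telescoping sum now gives
\[
\bigl|\E\bigl[e^{i\sum_k\delta_k}G(\Sigma_N)\bigr]-G(0)\bigr|\le\tfrac12\E(\Sigma_N-s)_++\sum_k\E|\delta_k|^3 .
\]
Finally, $0\le1-G(\Sigma_N)\le(s-\Sigma_N)_+/2$.
\end{proof}

\section{Central Limit Theorems for Unitary Networks}\label{sec:clt}

Fix a unitary matrix $U$ and a closable set $K=I_0\sqcup I_1\sqcup\dots\sqcup I_q$, where $q\ge1$. The parts may be empty. Let $\F_i$ be generated by the phases in $I_0\cup\dots\cup I_i$, and let $T^{(i)}$ be obtained by closing these channels. For $1\le i\le q$ and $l\in I_i$ we put $\alpha_l:=T^{(i-1)}_{ll}$. We study
\begin{equation}\label{eq:A}
A:=\sum_{i=1}^qA_i,\qquad A_i:=\sum_{l\in I_i}\log(1-z_l\alpha_l).
\end{equation}
Sums over $l$ without further indication run over $I_1\cup\dots\cup I_q$.

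When the phases are revealed one at a time, the terms of $A$ are martingale differences. For $|\alpha|,|\alpha'|\le1$ and $z$ uniform on $\T$,
\begin{equation}\label{eq:moments}
\begin{gathered}
\E\bigl[\log(1-z\alpha)\,\overline{\log(1-z\alpha')}\bigr]=\Li_2(\alpha\overline{\alpha'}),\qquad
\E\bigl[\log(1-z\alpha)\log(1-z\alpha')\bigr]=0,\\
\E|\log(1-z\alpha)|^3\le C|\alpha|^2,
\end{gathered}
\end{equation}
where $\Li_2(t)=\sum_{k\ge1}t^k/k^2$. In particular, $v:=\sum_l\E|\alpha_l|^2\le\|A\|_2^2$. In this section $V$ denotes any positive number with $V\ge\|A\|_2^2$.

\subsection{One dimensional CLT}

The central step is the following variance bound.

\begin{proposition}\label{prop:conc}
Let $\varphi$ be a real polynomial with $|\varphi'|\le1$ on $[0,1]$. Then
\[
\Var\Bigl(\sum_l\varphi(|\alpha_l|^2)\Bigr)\le Cv\log^4(2q).
\]
\end{proposition}

\begin{proof}
Put $Q_i(T):=\sum_{l\in I_i}\varphi(|T_{ll}|^2)$. For $0\le i\le j\le q$ define
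\[
W_{i,j}:=\sum_{i<k\le j}Q_k(T^{(k-1)}),\qquad v_{i,j}:=\sum_{i<k\le j}\sum_{l\in I_k}\E|\alpha_l|^2 .
\]
Define smooth functions by $\Phi_{j,j}=0$ and $\Phi_{k-1,j}=Q_k+P_{I_k}\Phi_{k,j}$. Then $\E[W_{i,j}\mid\F_i]=\Phi_{i,j}(T^{(i)})$. We estimate the two quantities
\[
s_{i,j}^2:=\E\Var(W_{i,j}\mid\F_i),\qquad\gamma_{i,j}^2:=\E\hs{\nabla\Phi_{i,j}(T^{(i)})}^2
\]
in terms of each other.

\emph{Step 1: the gradient.} Fix $j$, and put $\Delta_k^2:=\E\Var(\Phi_{k,j}(T^{(k)})\mid\F_{k-1})$. These are the variances of the martingale differences of $W_{i,j}$, so $s_{i,j}^2=\sum_{i<k\le j}\Delta_k^2$. At the point $T^{(k-1)}$ we have
\[
\hs{\nabla\Phi_{k-1,j}}^2=\hs{\nabla P_{I_k}\Phi_{k,j}}^2+2\tr\bigl(\nabla Q_k\,\nabla P_{I_k}\Phi_{k,j}\bigr)+\hs{\nabla Q_k}^2 .
\]
The first term has mean at most $\gamma_{k,j}^2$, by \eqref{eq:contract}. The last term is at most $4\sum_{l\in I_k}|\alpha_l|^2$. By \eqref{eq:cross}, the middle term equals
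\[
-4\,\E\Bigl[\Phi_{k,j}(T^{(k)})\sum_{l\in I_k}\varphi'(|\alpha_l|^2)\Re(z_l\alpha_l)\Bigm|\F_{k-1}\Bigr].
\]
Given $\F_{k-1}$, the sum here is centered and has variance at most $\frac12\sum_{l\in I_k}|\alpha_l|^2$. Hence
\[
\gamma_{k-1,j}^2\le\gamma_{k,j}^2+3\Delta_k\sqrt{v_{k-1,k}}+4v_{k-1,k}.
\]
Summing over $k$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:gamma}
\gamma_{i,j}^2\le4v_{i,j}+3s_{i,j}\sqrt{v_{i,j}} .
\end{equation}

\emph{Step 2: the variance.} For $i\le m\le j$, the variable $W_{i,j}-\E[W_{i,j}\mid\F_i]$ is the sum of
\begin{gather*}
W_{i,m}-\E[W_{i,m}\mid\F_i],\qquad
\Phi_{m,j}(T^{(m)})-\E[\Phi_{m,j}(T^{(m)})\mid\F_i],\\
\text{and}\qquad W_{m,j}-\E[W_{m,j}\mid\F_m].
\end{gather*}
The first two terms are $\F_m$-measurable, so the third is orthogonal to them. To the second we apply Theorem~\ref{thm:poincare}, conditionally on $\F_i$. This gives
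\begin{equation}\label{eq:s}
s_{i,j}^2\le\bigl(s_{i,m}+\sqrt{32}\,\gamma_{m,j}\bigr)^2+s_{m,j}^2 .
\end{equation}

\emph{Step 3: induction on dyadic scales.} Let $\rho_0=0$ and $\rho_{p+1}=\rho_p+\sqrt{32(4+3\rho_p)}$. We claim that $s_{i,j}\le\rho_p\sqrt{v_{i,j}}$ whenever $j-i\le2^p$. This holds for $p=0$, because $W_{i,i+1}$ is $\F_i$-measurable. For the induction step, choose $m$ with $m-i\le2^p$ and $j-m\le2^p$. By \eqref{eq:s} and \eqref{eq:gamma},
\[
s_{i,j}\le\bigl(s_{i,m}^2+s_{m,j}^2\bigr)^{1/2}+\sqrt{32}\,\gamma_{m,j}\le\rho_{p+1}\sqrt{v_{i,j}} .
\]
The recursion also gives $\sqrt{4+3\rho_{p+1}}\le\sqrt{4+3\rho_p}+9$. So $\rho_p\le Cp^2$.

Take $p=\lceil\log_2q\rceil$. One more use of Theorem~\ref{thm:poincare}, now for the phases in $I_0$, gives
\[
\Var W_{0,q}\le s_{0,q}^2+32\gamma_{0,q}^2\le C(1+p)^4v.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:net1}
For every $\xi\in\C$ and every integer $J\ge2$,
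\[
\Bigl|\E e^{i\Re(\bar\xi A)/\sqrt V}-e^{-|\xi|^2\|A\|_2^2/(4V)}\Bigr|
\le C(1+|\xi|)^3\Bigl(\frac1J+\frac{\log J\,\log^2(2q)}{\sqrt V}\Bigr).
\]
\end{theorem}

\begin{proof}
Let $W:=\sum_l\Li_2(|\alpha_l|^2)$, so that $\E W=\|A\|_2^2$. On $[0,1]$, the polynomial $\sum_{k\le J}t^k/k^2$ differs from $\Li_2(t)$ by at most $t/J$, and its derivative is at most $1+\log J$. By Proposition~\ref{prop:conc},
\begin{equation}\label{eq:W}
\E|W-\E W|\le C\bigl(v/J+\sqrt v\,\log J\,\log^2(2q)\bigr).
\end{equation}
Consider the martingale $\Re(\bar\xi A)/\sqrt V$. By \eqref{eq:moments}, its conditional variances add up to $|\xi|^2W/(2V)$, and its third absolute moments add up to at most $C|\xi|^3/\sqrt V$. The result follows from Lemma~\ref{lem:mart}.
\end{proof}

\subsection{Multi dimensional CLT}

Write $z$ for the phases in $I_1\cup\dots\cup I_q$. The \emph{degree} of a monomial is its total degree in these variables, so the phases in $I_0$ are not counted. For $x\in\T$, let $A(x)$ be obtained from $A$ by replacing $z$ with $\bar xz$. The next theorem is useful when different $A_i$ live mostly on different degrees.

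\begin{theorem}\label{thm:netd}
Let $\WW_1,\dots,\WW_q$ be sets of integers, such that each integer lies in at most $\kappa$ of them. Let $\widehat A_i$ be the part of $A_i$ with degree in $\WW_i$, and put $\varepsilon^2:=\sum_i\|A_i-\widehat A_i\|_2^2$. For $\xi\in\C^d$ and $\mathbf x\in\T^d$ write $A_{\mathbf x}:=\sum_j\bar\xi_jA(x_j)$. Then for every integer $J\ge2$,
\[
\int_{\T^d}\Bigl|\E e^{i\Re A_{\mathbf x}/\sqrt V}-e^{-\|A_{\mathbf x}\|_2^2/(4V)}\Bigr|\,d\mathbf x
\le C_\xi\Bigl(\frac1J+\frac{\varepsilon}{\sqrt V}+C_J\frac{\log^2(2q)+\sqrt\kappa}{\sqrt V}\Bigr).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:moments}, the conditional variances of the martingale $\Re A_{\mathbf x}$ add up to $\frac12\sum_{j,j'}\bar\xi_j\xi_{j'}W(x_j,x_{j'})$, where
\[
W(x,y):=\sum_l\Li_2\bigl(\bar xy\,\alpha_l(\bar xz)\,\overline{\alpha_l(\bar yz)}\bigr).
\]
The variable $W(x,x)$ has the law of $W$, so it is controlled by \eqref{eq:W}. In view of Lemma~\ref{lem:mart}, it remains to show that for each $x$,
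\begin{equation}\label{eq:Wxy}
\int_\T\E|W(x,y)-\E W(x,y)|\,dy\le C\bigl(v/J+\varepsilon\sqrt v\bigr)+C_J\sqrt{\kappa v}.
\end{equation}

Consider the vectors $Y_i(z):=(z_l^k\alpha_l^k/k)_{l\in I_i,\,1\le k\le J}$, and put
\[
F_i(y):=\langle Y_i(\bar xz),Y_i(\bar yz)\rangle .
\]
Then $W(x,y)$ and $\sum_iF_i(y)$ differ by at most $v/J$ in $L^1$. Replacing $z$ by $\bar xz$ amounts to multiplying some columns of $U$ by $\bar x$. So Lemma~\ref{lem:two} applies to each power $k$, and it gives
\begin{equation}\label{eq:Fi}
\sum_i\Var F_i(y)\le C_Jv\qquad\text{for all }y\in\T .
\end{equation}

Let $\widehat Y_i$ be the part of $Y_i$ with degree in $\WW_i$, and put $\widehat F_i(y):=\langle Y_i(\bar xz),\widehat Y_i(\bar yz)\rangle$. The coordinates of $-Y_i$ are pairwise disjoint parts of the Fourier series of $A_i$. Hence $\sum_i\E|Y_i-\widehat Y_i|^2\le\varepsilon^2$. By the Cauchy--Schwarz inequality, $\sum_iF_i(y)$ and $\sum_i\widehat F_i(y)$ differ by at most $C\varepsilon\sqrt v$ in $L^1$.

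As a function of $y$, $\widehat F_i$ is the part of the Fourier series of $F_i$ with frequencies in $\WW_i$. Each frequency occurs for at most $\kappa$ values of $i$. Parseval's identity and \eqref{eq:Fi} therefore give
\[
\int_\T\Var\Bigl(\sum_i\widehat F_i(y)\Bigr)dy\le\kappa\sum_i\int_\T\Var F_i(y)\,dy\le C_J\kappa v .
\]
This proves \eqref{eq:Wxy}.
\end{proof}

\section{Results on the Characteristic Polynomial}\label{sec:results}

From now on $n\ge16$, and $V>0$ is the variance \eqref{eq:V}. Write $[n]=\{1,\dots,n\}$. We call $M$ a \emph{network matrix} if
\[
M=\diag(z_1,\dots,z_n)\,(R_{I_0}U)_{[n][n]}
\]
for a unitary matrix $U$ in which $I_0\sqcup[n]$ is closable. The size of $I_0$ will never enter our bounds. This is why the Haar blocks can be approximated.

\begin{lemma}\label{lem:approx}
For every admissible $M$ there is a sequence of $n\times n$ network matrices $M'$ such that, for all $x_1,\dots,x_d\in\T$, the law and the covariance of $(\log Z_{M'}(x_j))_j$ converge to those of $(\log Z_M(x_j))_j$.
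\end{lemma}

\begin{proof}
For $\rho<1$ we have $\log Z_{\rho M}(x)=-\sum_m(\rho\bar x)^m\tr(M^m)/m$. By rotation invariance the terms are orthogonal, and the $L^2$ norm of the sum is at most $n\pi/\sqrt6$. So $\log Z_{\rho M}(x)\to\log Z_M(x)$ almost surely and in $L^2$ as $\rho\uparrow1$. This also justifies \eqref{eq:V}. For fixed $\rho$, the quantity $\log Z_{\rho M}(x)$ is a bounded continuous function of $(M,x)$. It is therefore enough to approximate the law of $\rho M$ weakly by network matrices of norm at most $\rho$.

Consider a block group. Let $F$ be the element whose blocks are discrete Fourier matrices, and let $D$ and $D'$ be independent diagonal matrices of uniform phases. The support of $DFD'F^*$ contains the identity. It also generates a dense subgroup. Indeed, the Lie algebra of the closed subgroup that it generates contains all imaginary diagonal matrices, so its complexification contains each root space on which it has a non-zero projection. For each block, it also contains the imaginary matrix that is constant on this block and zero elsewhere.

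By the Kawada--It\^o theorem \cite{KI}, these two properties imply that products of independent copies of $DFD'F^*$ converge in law to Haar measure. So $\rho M$ is a limit in law of products $D_1S_1\cdots D_LS_L$. Here $L$ and the $S_i$ are new, $\|S_i\|\le\rho^{1/L}$, and the $D_i$ are independent diagonal matrices of uniform phases.

Let $\mathcal S$ be the $nL\times nL$ matrix with block $S_i$ in position $(i,i+1)$ modulo $L$, and with all other blocks zero. Since $\|\mathcal S\|<1$, it is a closable principal block of a unitary matrix $U$. Let $[n]$ be its first layer and let $I_0$ be the union of the other layers. Then $(R_{I_0}U)_{[n][n]}=S_1D_2\cdots D_LS_L$.
\end{proof}

Now let $M$ be a network matrix, and put $X:=\log Z_M(1)$. Every ordered partition $[n]=I_1\sqcup\dots\sqcup I_q$ defines a sum $A$ as in \eqref{eq:A}. The next lemma shows that about $\log n$ parts are enough to approximate $X$.

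\begin{lemma}\label{lem:partition}
For every $\eta\in(0,1/2)$ there are a partition of $[n]$ and sets $\WW_i$ such that, in the notation of Theorem~\ref{thm:netd},
\[
q\le C\eta^{-1}\log(n/\eta),\qquad\kappa\le C\eta^{-1}\log(\eta^{-1}\log n),\qquad\|X-A\|_2^2+\varepsilon^2\le C\eta V .
\]
Moreover, $A$ is a part of the Fourier series of $X$.
\end{lemma}

\begin{proof}
Expand $X=\sum_\nu X_\nu z^\nu$ over the non-zero $\nu\in\mathbb Z_{\ge0}^n$. The coefficients $X_\nu$ depend on the phases in $I_0$. Put $\mu(\nu):=\E|X_\nu|^2$, so that $\mu$ has total mass $V$. Let $|\nu|$ be the degree of $\nu$, and let $s(\nu)$ be the size of its support.

Fix a partition and $l\in I_i$. Set to zero the variables in $I_i\setminus\{l\}$ and in all later parts. By \eqref{eq:schur}, $X$ then becomes $\log(1-z_l\alpha_l)$ plus a function that does not involve $z_l$. The branches agree, because all the logarithms are holomorphic in $z$ on the polydisc and vanish at $0$. So $A_i$ consists of the terms of $X$ whose support meets $I_i$ in exactly one point and meets no later part.

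\emph{Step 1: the degree is comparable to the support.} Take the partition into singletons, in any order. Then $A=X$. The monomials in which the last variable has exponent $k$ carry mass $\sum_l\E|\alpha_l|^{2k}/k^2\le V/k^2$. Let $\Lambda:=(\eta^{-1}\log n)^2$. Averaging over all orders gives
\[
\sum_\nu\frac{\mu(\nu)}{s(\nu)}\sum_{l=1}^n\min(\nu_l,\Lambda n)\le V\sum_{k\ge1}\frac{\min(k,\Lambda n)}{k^2}\le CV\log(\Lambda n).
\]
If $|\nu|>\Lambda s(\nu)$, the inner sum on the left is at least $\Lambda s(\nu)$. Therefore
\begin{equation}\label{eq:dwell}
\mu\{\nu:|\nu|>\Lambda s(\nu)\}\le CV\log(\Lambda n)/\Lambda\le C\eta V .
\end{equation}

\emph{Step 2: a random partition.} Give the elements of $[n]$ independent labels in $\{1,2,\dots\}$, where a label is at least $i$ with probability $p_i:=(1-\eta)^{i-1}$. Let $q:=1+\lceil\eta^{-1}\log(n/\eta)\rceil$. For $i<q$ let $I_i$ be the set of elements with label $i$, and let $I_q$ consist of the rest. With probability at least $1-\eta$, the set $I_q$ is empty.

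Fix $\nu$, write $s=s(\nu)$, and let $\ell$ be the largest label on the support of $\nu$. The probability that this label is attained only once is at least
\begin{align*}
\sum_{i\ge2}s(p_i-p_{i+1})(1-p_i)^{s-1}
&=(1-\eta)\sum_{i\ge2}s(p_{i-1}-p_i)(1-p_i)^{s-1}\\
&\ge(1-\eta)\int_0^1s(1-p)^{s-1}\,dp=1-\eta .
\end{align*}
We also have $\mathbb P(\ell\ge i)\le sp_i$ and $\mathbb P(\ell\le i)\le e^{-sp_{i+1}}$. So each of the events $sp_\ell<\eta$ and $sp_{\ell+1}>1/\eta$ has probability at most $\eta$. Outside these events, $\eta/p_\ell\le s\le2/(\eta p_\ell)$. Define
\[
\WW_i:=\mathbb Z\cap\bigl[\eta/p_i,\ 2\Lambda/(\eta p_i)\bigr].
\]
Each integer lies in at most $1+\eta^{-1}\log(2\Lambda/\eta^2)$ of these sets.

We have shown that if $|\nu|\le\Lambda s(\nu)$, then with probability at least $1-4\eta$ the term $X_\nu z^\nu$ belongs to $A_\ell$ and has its degree in $\WW_\ell$. Together with \eqref{eq:dwell}, this shows that the mean of $\|X-A\|_2^2+\varepsilon^2$ over the labels is at most $C\eta V$. We choose labels for which this quantity does not exceed its mean.
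\end{proof}

\subsection{Limit behavior at one point}\label{sec:onepoint}

\begin{theorem}\label{thm:quant1}
For every admissible $M$ and all $x\in\T$, $\xi\in\C$ and $\eta\in(0,1/2)$,
\[
\Bigl|\E e^{i\Re(\bar\xi\log Z_M(x))/\sqrt V}-e^{-|\xi|^2/4}\Bigr|
\le C(1+|\xi|)^3\Bigl(\sqrt\eta+\frac{\log(1/\eta)\,\log^2(\eta^{-1}\log n)}{\sqrt V}\Bigr).
\]
\end{theorem}

\begin{proof}
By rotation invariance and Lemma~\ref{lem:approx}, we may assume that $x=1$ and that $M$ is a network matrix. Take the partition from Lemma~\ref{lem:partition}. Then
\[
(1-C\eta)V\le\|A\|_2^2\le V,\qquad\log(2q)\le C\log(\eta^{-1}\log n).
\]
Replacing $X$ by $A$ changes the characteristic function by at most $C|\xi|\sqrt\eta$. Now apply Theorem~\ref{thm:net1} with $J=\lceil1/\eta\rceil$.
\end{proof}

The choice $\eta=1/V$ gives an error of order $V^{-1/2}(\log V)(\log V+\log\log n)^2$.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
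In Theorem~\ref{thm:quant1}, let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:block}]
The spectrum does not change under a cyclic shift of the factors. So we may assume that the block occurs in $G_1$. Let $O$ be its set of coordinates and let $K$ be the complement. Then $M$ has the same law as $(I_K\oplus H)M$, where $H$ is Haar distributed on $U(w)$ and independent of $M$.

By rotation invariance, $I-M_{KK}$ is almost surely invertible. As in \eqref{eq:char}, the matrix $T=M_{OO}+M_{OK}(I-M_{KK})^{-1}M_{KO}$ is unitary. Apply the Schur complement formula with $\rho M$ in place of $M$, and let $\rho$ increase from $0$ to $1$. This gives
\begin{equation}\label{eq:split}
\log Z_M(1)\stackrel d=\log Z_{M_{KK}}(1)+\log Z_{HT}(1).
\end{equation}
The matrix $HT$ is Haar distributed and independent of $M$. For Haar measure, $\E|\tr H^m|^2=\min(m,w)$; see \cite{DE}. Hence $V\ge\sum_{m\le w}1/m\ge\log w$.
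\end{proof}

\noindent\textbf{Remark.} For every unitary admissible $M$, the identity \eqref{eq:split} holds with $O$ a single coordinate. So $\log Z_M(1)$ has an independent summand $\log(1-z)$, with $z$ uniform on $\T$. Suppose that $V$ stays bounded along a subsequence. Then every limit law of $\Im\log Z_M(1)/\sqrt{V/2}$ along it has a uniform distribution as a convolution factor. By Cram\'er's decomposition theorem, such a law is not normal. So the condition $V\to\infty$ is necessary.

\subsection{Behavior at different points}

\begin{theorem}\label{thm:quantd}
Let $M$ be admissible, $\xi\in\C^d$ and $\eta\in(0,1/2)$. For $\mathbf x\in\T^d$ put $X_{\mathbf x}:=\sum_j\bar\xi_j\log Z_M(x_j)$. Then
\[
\int_{\T^d}\Bigl|\E e^{i\Re X_{\mathbf x}/\sqrt V}-e^{-\|X_{\mathbf x}\|_2^2/(4V)}\Bigr|\,d\mathbf x
\le C_\xi\sqrt\eta+C_{\xi,\eta}\frac{(\log\log n)^2}{\sqrt V}.
\]
\end{theorem}

\begin{proof}
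By Lemma~\ref{lem:approx} and dominated convergence, we may assume that $M$ is a network matrix. Then $\log Z_M(x)$ is obtained from $X$ by replacing $z$ with $\bar xz$. For the partition from Lemma~\ref{lem:partition}, we thus have $\|X_{\mathbf x}-A_{\mathbf x}\|_2\le C_\xi\sqrt{\eta V}$ for all $\mathbf x$. Both $\log(2q)$ and $\kappa$ are at most $C_\eta\log\log n$. Now apply Theorem~\ref{thm:netd} with $J=\lceil1/\eta\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Under \eqref{eq:hyp}, the integral in Theorem~\ref{thm:quantd} tends to $0$ for each $\xi$. Choose a dense sequence $\xi^{(k)}$ in $\C^d$. Let $\Delta_n(\mathbf x)$ be the sum of the corresponding integrands, with weights $2^{-k}$. Then $\int\Delta_n\to0$. By Markov's inequality, there are sets $\Omega_n$ of measure tending to $1$ on which $\Delta_n\to0$ uniformly.

Take any sequence $\mathbf x_n\in\Omega_n$. The two sequences of laws in the theorem have bounded second moments, so they are tight. Along a subsequence where both converge, the limiting characteristic functions agree on a dense set, and so the limits coincide. This proves the first statement.

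Let $v_m$ be the $m$th term of \eqref{eq:V}, and put $R(u):=V^{-1}\sum_mv_mu^m$. By rotation invariance,
\[
\E\bigl[\log Z_M(x)\,\overline{\log Z_M(y)}\bigr]=VR(\bar xy),\qquad\E\bigl[\log Z_M(x)\log Z_M(y)\bigr]=0 .
\]
Moreover $\int_\T|R|^2\le\max_mv_m/V$. If this tends to $0$, we can remove sets of vanishing measure from $\Omega_n$ so that $R(\bar x_jx_k)\to0$ uniformly for $j\ne k$. This proves the second statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
For $0<\phi<2\pi$ we have $\Im\log(1-e^{i\phi})=(\phi-\pi)/2$. Summing over the eigenvalues gives, almost surely,
\[
N(x,y)-\E N(x,y)=\frac1\pi\bigl(\Im\log Z_M(y)-\Im\log Z_M(x)\bigr).
\]
Hence $\Var N(x,y)=\pi^{-2}V(1-\Re R(\bar xy))$.

If $1-\Re R(u)\le\delta$, then the indices $m$ with $1-\Re u^m\le2\delta$ carry at least half of the total weight $\sum_mv_m$. For each $m$, this inequality holds on a set of $u$ of measure at most $C\sqrt\delta$. By Markov's inequality, $\Var N(x,y)\ge\delta V/\pi^2$ outside a set of measure at most $C\sqrt\delta$. For fixed $\delta$, Theorem~\ref{thm:many} with $d=2$ gives the normal limit uniformly on the rest of $\Omega_n$. To finish, let $\delta$ tend to $0$ slowly enough with $n$.
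\end{proof}

\end{document}
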